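\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Mndr}{\mathcal{M}(n,\delta,R)}
\newcommand{\Md}{\mathbb{M}^{n+1}(\delta)}
\newcommand{\nablab}{\overline{\nabla}}
\newcommand{\sd}{s_{\delta}}
\newcommand{\cd}{c_{\delta}}
\newcommand{\td}{t_{\delta}}
\newcommand{\Pd}{\Phi_{\delta}}
\newcommand{\Hinf}{\|H\|_{\infty}}
\newcommand{\Binf}{\|B\|_{\infty}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of extrinsic radius pinching]{A short proof of the extrinsic radius pinching theorems in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
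J.~Roth proved that a closed hypersurface of a space form whose extrinsic radius is almost as small as its mean curvature allows is Hausdorff close to a geodesic sphere. It is also diffeomorphic and almost isometric to that sphere when the second fundamental form is controlled. We derive these results from the divergence theorem and Taylor's formula, with no Sobolev inequality, Moser iteration or comparison hypersurface. One argument covers the three space forms, and it needs only the pinching of the $L^2$-norm of the mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be an isometric immersion of a closed, connected, oriented Riemannian manifold $(M^n,g)$, $n\geq2$, into the simply connected space form $\Md$ of curvature $\delta$. When $\delta>0$, we require $\phi(M)$ to lie in an open hemisphere. We write $B(x,\rho)$, $\overline B(x,\rho)$ and $S(x,\rho)$ for the open balls, closed balls and spheres of $\Md$.

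\begin{defn}
The extrinsic radius $R$ of $M$ is the least radius of a closed ball containing $\phi(M)$. We denote this ball by $\overline B(p_0,R)$.
\end{defn}

The sphere $S(p_0,R)$ has mean curvature $1/\td(R)$, where $\td$ is the generalized tangent function recalled in Section \ref{prelim}. By results of Hasanis and Koutroufiotis \cite{HK} and of Baikoussis and Koufogiorgos \cite{BK}, the mean curvature $H$ of $M$ satisfies $\td(R)\geq1/\Hinf$, and only geodesic spheres give equality. One then asks whether $M$ must resemble $S(p_0,R)$ under the condition
\begin{equation}
\td(R)<\frac{1}{\|H\|_q}+C,\tag{$P_{q,C}$}
\end{equation}
where $C$ is small and $q=\infty$ or, more generally, $2\leq q\leq\infty$.

Roth \cite{Ro} showed that it must, using the method devised by Colbois and Grosjean \cite{CG} for the first eigenvalue. He starts from integral estimates, obtained separately for $\delta<0$ and $\delta\geq0$. Two Moser iterations, based on the Hoffman--Spruck Sobolev inequality, make them pointwise; the second also requires the Bochner formula. To see that $M$ passes near every point of the sphere, he transfers to $\Md$, by a conformal map, a lemma of \cite{CG} proved by sliding a torus until it touches $M$.

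Moser iteration and the sliding torus remain the tools in the related works of Hu and Xu \cite{HX} and of Inoue \cite{In}. In the Euclidean space, Aubry, Grosjean and Roth \cite{AGR} replaced the torus by estimates on harmonic polynomials of all degrees. Aubry and Grosjean \cite{AG} then replaced the first iteration by Topping's volume estimate for intrinsic balls, a consequence of the Michael--Simon inequality. These last two papers also treat integral curvature bounds and the equidistribution of volume, which we do not consider.

Our purpose is to give a short and elementary proof of all the theorems of \cite{Ro}. As in that paper, $\Mndr$ stands for the class of immersed manifolds as above with extrinsic radius $R$ and volume $V(M)=1$.

\begin{thm}\label{thm1}
Let $(M^n,g)\in\Mndr$ and $2\leq q\leq\infty$. For every $\varepsilon>0$ there is $C_\varepsilon>0$, depending only on $\varepsilon$, $n$, $\delta$ and $\Hinf$, such that $(P_{q,C_\varepsilon})$ implies
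\begin{enumerate}[i)]
\item $\phi(M)\subset\overline B(p_0,R)\setminus B(p_0,R-\varepsilon)$;
\item $\phi(M)$ meets $B(x,\varepsilon)$ for every $x\in S(p_0,R)$.
\end{enumerate}
\end{thm}

Thus $\phi(M)$ lies within Hausdorff distance $\varepsilon$ of $S(p_0,R)$. A bound on the second fundamental form $B$ gives more.

\begin{thm}\label{thm2}
Let $(M^n,g)\in\Mndr$ and $2\leq q\leq\infty$. For every $\theta\in(0,1)$ there is $C>0$, depending only on $\theta$, $n$, $\delta$ and $\Binf$, with the following property. Under $(P_{q,C})$, the radial projection $F:M\to S(p_0,R)$ from $p_0$ is a diffeomorphism, and
$$\big||dF(v)|^2-1\big|\leq\theta\quad\text{for every unit vector }v\in TM.$$
\end{thm}

\begin{rem}
For $q=\infty$ these are Theorems 1 and 2 of \cite{Ro}. For $q<\infty$ and $\delta\geq0$ they are its Theorems 3 and 4. The case $q<\infty$, $\delta<0$ is not covered there. Other volumes are handled by rescaling.
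\end{rem}

The proof starts by writing the pinching deficit as an integral that controls position, normal and mean curvature at once. For this we use the vector field with which Niu and Xu \cite{NX} bounded $\|H\|_2$ from below in negative curvature. Point $i)$ then follows from the classical monotonicity formula; lower volume bounds for balls play the same role in \cite{AG} and a similar one in \cite{HX}. The main new step concerns point $ii)$, which we read off from a single Minkowski formula with a pole at $x$. Finally, Theorem \ref{thm2} follows from point $i)$ alone, by the Landau--Glaeser inequality for nonnegative functions \cite{Gl}. All these ingredients are proved below.

\section{Preliminaries}\label{prelim}

Let $\sd$ be the solution of $\sd''+\delta\sd=0$ with $\sd(0)=0$ and $\sd'(0)=1$. Put
$$\cd=\sd',\qquad\td=\frac{\sd}{\cd},\qquad\Pd(\rho)=\int_0^\rho\sd=2\sd^2(\rho/2).$$
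These functions satisfy
\begin{equation}\label{trig}
\cd=1-\delta\Pd,\qquad\sd^2=(1+\cd)\Pd,\qquad\td'=1+\delta\td^2=\cd^{-2}.
\end{equation}
On $[0,R]$, the function $\cd$ is positive, and $\sd$ and $\td$ are increasing.

Fix $(M^n,g)\in\Mndr$ with unit normal $\nu$. The symbol $\nablab$ refers to $\Md$, while $\nabla$ and $\ddiv$ refer to $M$, and $X^\top$ is the part of $X$ tangent to $M$. Our conventions are $B(X,Y)=\scal{\nablab_X\nu}{Y}$ and $H=\frac1n\operatorname{tr}B$. Ambient functions are regarded as functions on $M$ through $\phi$.

For $x\in\Md$, set
$$r_x=\dist(x,\cdot),\qquad f_x=\Pd(r_x),\qquad Z_x=\nablab f_x.$$
The function $f_x$ is smooth, $|Z_x|=\sd(r_x)$, and its ambient Hessian is $\cd(r_x)$ times the metric. Restricting to $M$ gives
\begin{align}
\nabla^2f_x&=\cd(r_x)\,g-\scal{Z_x}{\nu}B,\label{hess}\\
\tfrac1n\ddiv\nabla f_x&=\cd(r_x)-H\scal{Z_x}{\nu}.\label{mink}
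\end{align}
The integral of \eqref{mink} is the Hsiung--Minkowski formula. We shall integrate it against weights, a standard device (see for instance \cite{Kw}).

We abbreviate $r=r_{p_0}$ and $Z=Z_{p_0}$, and we introduce
$$k=\frac1{\td(R)},\qquad N=\frac{kZ}{\cd(r)},\qquad a=\scal N\nu,\qquad u=\Pd(R)-\Pd(r).$$
Since $r\leq R$ on $M$, we have
\begin{equation}\label{inside}
|a|\leq|N|=\frac{\td(r)}{\td(R)}\leq1,\qquad0\leq u\leq\sd(R)(R-r).
\end{equation}
The pinching will be measured by the deficit
$$\eta=\td^2(R)\|H\|_2^2-1.$$

\begin{prop}\label{deficit}
We have
$$\int_M\Big[\Big(\frac Hk-a\Big)^2+(1-a^2)\Big]\leq\max\{1,\cd^2(R)\}\,\eta.$$
In particular $\eta\geq0$, that is, $k\leq\|H\|_2$.
\end{prop}

\begin{proof}
From \eqref{mink} and $\nabla\cd(r)=-\delta Z^\top$ we get
$$\ddiv N^\top=n(k-Ha)+\frac\delta k|N^\top|^2.$$
As $V(M)=1$, this gives $\int_MHa/k=1+\frac{\delta}{nk^2}\int_M|N^\top|^2$. Expanding the square, we deduce
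$$\eta=\int_M\Big[\Big(\frac Hk-a\Big)^2+(1-a^2)+\frac{2\delta}{nk^2}|N^\top|^2\Big].$$
If $\delta\geq0$, we drop the last term. If $\delta<0$, then $n\geq2$ and $|N^\top|^2\leq1-a^2$ show that the last two terms add up to at least $(1+\delta/k^2)(1-a^2)=(1-a^2)/\cd^2(R)$.
\end{proof}

The inequality $\eta\geq0$ itself is known: see \cite{Ro} for $\delta\geq0$ and \cite{NX} for $\delta<0$. We shall prove the following quantitative form of its stability.

\emph{From now on, $\Lambda$ is an upper bound for $\Hinf$, and $K$ denotes a positive constant that depends only on $n$, $\delta$ and $\Lambda$ and may change at each occurrence.}

\begin{thm}\label{thm3}
Let $(M^n,g)\in\Mndr$ satisfy $\Hinf\leq\Lambda$ and $\eta\leq1$. Then:
\begin{enumerate}[i)]
\item $R-r\leq K\eta^{1/(n+1)}$ on $M$;
\item $\dist(x,\phi(M))\leq K\eta^{1/(4n+2)}$ for every $x\in S(p_0,R)$;
\item there is $\eta_0=\eta_0(n,\delta,\Lambda)>0$ such that, if $\Binf\leq\Lambda$ and $\eta\leq\eta_0$, then $F$ is a diffeomorphism and $\big||dF(v)|^2-1\big|\leq K\eta^{1/(n+1)}$ for every unit vector $v\in TM$.
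\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm3} implies Theorems \ref{thm1} and \ref{thm2}. Indeed, $\|H\|_2\leq\|H\|_q\leq\Lambda$, so $(P_{q,C})$ gives $\td(R)\|H\|_2<1+C\Lambda$. Hence $\eta\leq3C\Lambda\leq1$ whenever $C\leq1/(3\Lambda)$. It remains to take $C$ small, with $\Lambda=\Hinf$ for Theorem \ref{thm1} and $\Lambda=\Binf\geq\Hinf$ for Theorem \ref{thm2}. One may choose $C_\varepsilon=\min\{\varepsilon,1\}^{4n+2}/K$ and $C=\theta^{n+1}/K$ respectively.
\end{rem}

\section{Integral consequences of the pinching}\label{integral}

We need one standard lemma, which does not involve the pinching. Its proof is given in Section \ref{technical}.

\begin{lem}\label{volume}
We have $R\leq K$. Moreover, for $x\in\phi(M)$ and $0<\rho\leq R$, the subset $\{r_x<\rho\}$ of $M$ has volume at least $\rho^n/K$.
\end{lem}

Proposition \ref{deficit} gives $\td(R)\geq1/\Lambda$, so $R$ is also bounded from below. Recalling that $R<\pi/(2\sqrt\delta)$ when $\delta>0$, we obtain, for $0\leq\rho\leq R$,
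\begin{equation}\label{bounds}
\frac1K\leq R\leq K,\qquad\frac\rho K\leq\sd(\rho)\leq K\rho,\qquad0<\cd(\rho)\leq K.
\end{equation}

Formulas \eqref{hess} and \eqref{mink}, and the integrand in Proposition \ref{deficit}, are unchanged when $\nu$, $B$, $H$ and $a$ all change sign at a point. We make this change wherever $a<0$, so that \emph{from now on $0\leq a\leq1$}. The new $\nu$ and $H$ are only measurable, but we shall never differentiate them.

\begin{lem}\label{close}
We have
$$\int_M\Big[(R-r)+|\nu-N|^2+(H-k)^2\Big]\leq K\eta.$$
\end{lem}

\begin{proof}
By \eqref{inside}, \eqref{bounds} and $k\leq\Lambda$, we have at each point
\begin{gather*}
\frac{R-r}K\leq\frac{\sd(R-r)}{\sd(R)\cd(r)}=1-\frac{\td(r)}{\td(R)}\leq1-a,\\
|\nu-N|^2\leq2(1-a),\qquad|H-k|\leq\Lambda\Big(\Big|\frac Hk-a\Big|+1-a\Big).
\end{gather*}
Since $(1-a)^2\leq1-a\leq1-a^2$, Proposition \ref{deficit} gives the result.
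\end{proof}

\section{Proof of the theorems}\label{proofs}

We prove the three points of Theorem \ref{thm3} in turn.

\subsection{Proof of point $i)$}
Let $x\in\phi(M)$ with $R-r(x)=2\rho>0$. On $\{r_x<\rho\}$ we have $R-r>\rho$. Lemmas \ref{volume} and \ref{close} therefore give
$$\frac{\rho^{n+1}}K\leq\int_M(R-r)\leq K\eta,$$
which is the required estimate.\qed

\subsection{Proof of point $ii)$}
Let $x\in S(p_0,R)$ with $D=\dist(x,\phi(M))>0$. Then $f_x>0$ on $M$. Put
$$E=\scal{Z_x}\nu-Hf_x.$$
By \eqref{trig}, $|\nabla f_x|^2=(1+\cd(r_x))f_x-\scal{Z_x}\nu^2$. Together with \eqref{mink}, this yields
$$\frac1n\ddiv\frac{\nabla f_x}{f_x^{\,n}}
=\frac{f_x\big(\cd(r_x)-H\scal{Z_x}\nu\big)-|\nabla f_x|^2}{f_x^{\,n+1}}
=\frac{\scal{Z_x}\nu E-f_x}{f_x^{\,n+1}}.$$
Integrating over $M$, we obtain
\begin{equation}\label{pole}
\int_M\frac1{f_x^{\,n}}=\int_M\frac{\scal{Z_x}\nu}{f_x^{\,n+1}}\,E.
\end{equation}
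On $M$ we have $D\leq r_x\leq2R$. Since $f_x=2\sd^2(r_x/2)$ and $|Z_x|=2\sd(r_x/2)\cd(r_x/2)$, it follows from \eqref{bounds} that
\begin{equation}\label{size}
r_x^2/K\leq f_x\leq K,\qquad|Z_x|\leq Kr_x\leq K.
\end{equation}

We now check that $E$ is small. As $\dist(p_0,x)=R$, the law of cosines reads
$$\scal{Z_x}Z=\cd(r)f_x-u.$$
Indeed, this is $R^2=r^2+r_x^2-2\scal{Z_x}Z$ if $\delta=0$, and by \eqref{trig} it is $\cd(R)=\cd(r)\cd(r_x)+\delta\scal{Z_x}Z$ if $\delta\neq0$. Multiplying by $k/\cd(r)$ gives $\scal{Z_x}N=kf_x-ku/\cd(r)$, so that
$$E=\scal{Z_x}{\nu-N}+(k-H)f_x-\frac{ku}{\cd(r)}.$$
By \eqref{inside}, the last term has absolute value at most $(R-r)\cd(R)/\cd(r)$, and $\cd(R)/\cd(r)\leq\max\{1,\cd(R)\}\leq K$. Lemma \ref{close}, the bounds \eqref{size} and the Cauchy--Schwarz inequality now give $\int_M|E|\leq K\sqrt\eta$, because $\eta\leq1$.

Inserting this and \eqref{size} into \eqref{pole}, we find
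$$\frac1K\leq\frac{K\sqrt\eta}{D^{2n+1}},$$
that is, $D\leq K\eta^{1/(4n+2)}$.\qed

\begin{rem}
The weight $f_x^{-n}$ has a simple meaning. For $\delta=0$, invert $M$ in the unit sphere centered at $x$. The image has mean curvature $\pm2E$, and \eqref{pole} is its Hsiung--Minkowski formula. The inversion sends $S(p_0,R)$ to a hyperplane. If $M$ stayed away from $x$, its image would be a bounded closed hypersurface that is almost minimal, which that formula forbids.
\end{rem}

\subsection{Proof of point $iii)$}
Let $\sigma=\max_M(R-r)$, so that $\sigma\leq K\eta^{1/(n+1)}$ by point $i)$. By \eqref{bounds}, we can choose $\eta_0$ so that $\sigma\leq R/2$. Then $F$ is well defined, and
\begin{equation}\label{ratio}
1\leq\frac{\sd^2(R)}{\sd^2(r)}\leq1+K\sigma.
\end{equation}

Formula \eqref{hess} gives $\nabla^2u=-\cd(r)g+\scal Z\nu B\leq Lg$, where $L=\Lambda\sd(R)$. For $y\in M$, apply Taylor's formula along the geodesic $\tau\mapsto\exp_y(-\tau\nabla u(y))$ of $M$, up to $\tau=1/L$. Since $u\geq0$ on all of $M$, we get
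$$0\leq u(y)-\frac{|\nabla u(y)|^2}{L}+\frac{|\nabla u(y)|^2}{2L}.$$
This is the Landau--Glaeser inequality $|\nabla u|^2\leq2Lu$. As $\nabla u=-\sd(r)\nabla r$, it combines with \eqref{inside} and \eqref{ratio} to give
\begin{equation}\label{grad}
|\nabla r|^2\leq2\Lambda\,\frac{\sd^2(R)}{\sd^2(r)}\,\sigma\leq K\sigma.
\end{equation}

In polar coordinates $(r,\omega)$ about $p_0$, the ambient metric is $dr^2+\sd^2(r)\,d\omega^2$, and the radial projection is $(r,\omega)\mapsto(R,\omega)$. Hence, for a unit vector $v\in TM$,
$$|dF(v)|^2=\frac{\sd^2(R)}{\sd^2(r)}\big(1-\scal{\nabla r}v^2\big).$$
By \eqref{ratio} and \eqref{grad}, $\big||dF(v)|^2-1\big|\leq K\sigma\leq K\eta^{1/(n+1)}$. After decreasing $\eta_0$, this is less than $1$, so $F$ is a local diffeomorphism. As $M$ is compact, $F$ is a covering map. As $M$ is connected and $S(p_0,R)$ is simply connected for $n\geq2$, it is a diffeomorphism.\qed

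\section{Proof of the technical lemma}\label{technical}

It remains to prove Lemma \ref{volume}. We use the classical monotonicity argument (see \cite[\S17]{Si}), which rests only on \eqref{mink}.

Let $x\in\phi(M)$, let $w(\rho)$ be the volume of $\{r_x<\rho\}\subset M$, and put $\rho_0=1/(1+|\delta|)$. For $\rho\leq\rho_0$, the right-hand side of \eqref{mink} is at least $1-K\rho$ on $\{r_x<\rho\}$. If $\rho$ is a regular value of $r_x$ on $M$, the divergence theorem, the bound $|\nabla r_x|\leq1$ and the coarea formula give
$$n(1-K\rho)\,w(\rho)\leq\sd(\rho)\int_{\{r_x=\rho\}}|\nabla r_x|\leq\sd(\rho)\,w'(\rho).$$
The function $1/\sd(\rho)-1/\rho$ is bounded on $(0,\rho_0]$. By Sard's theorem, we thus have $(\log w)'\geq n/\rho-K$ almost everywhere on this interval. Since $\log w$ is nondecreasing, its increments are at least the integrals of its derivative. Therefore $e^{K\rho}\rho^{-n}w(\rho)$ is nondecreasing. Its limit at $0$ is at least the volume of the unit ball of $\mathbb R^n$, because $\{r_x<\rho\}$ contains the intrinsic ball of radius $\rho$ about a preimage of $x$. Hence
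\begin{equation}\label{small}
w(\rho)\geq\rho^n/K\qquad\text{for }0<\rho\leq\rho_0.
\end{equation}

By the minimality of $R$, we have $\max_Mr_x\geq R$. Since $M$ is connected, for each integer $j$ with $0\leq j\leq R/(2\rho_0)$ there is a point $x_j\in\phi(M)$ at distance $2j\rho_0$ from $x$. The balls $B(x_j,\rho_0)$ are disjoint, and by \eqref{small} the preimage of each has volume at least $\rho_0^n/K$. As $V(M)=1$, there are at most $K$ of them, so $R\leq K$.

Finally, if $\rho_0\leq\rho\leq R$, then $w(\rho)\geq w(\rho_0)$ and $\rho\leq K$. So \eqref{small} extends to this range with a larger constant.\qed

\end{document}
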